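\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,a4wide}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\dv}{\,d\!\operatorname{vol}}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\avg}{\operatorname{avg}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ep}{\epsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

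\begin{document}

\title[Disk comparison for nonsmooth K\"ahler metrics]
{Disk comparison and holomorphic bisectional curvature for nonsmooth K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that on a complete noncollapsed metric K\"ahler manifold, with no smoothness assumed, Lott's disk comparison inequality is equivalent to a lower bound on the holomorphic bisectional curvature in the sense of currents. A globalization theorem follows. We give an example that satisfies the inequality but cannot be smoothed with the same curvature bound.
\end{abstract}

\maketitle

\section{Introduction}

On a surface, triangle comparison can be read off from the metric tensor even when the latter is rough: it amounts to a lower bound on the curvature measure \cite{Re}. In this paper we prove a K\"ahler analog, in every dimension, for the comparison inequality introduced by Lott \cite{Lo}.

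Given $K\in\R$, put $\kappa=K/2$ and
\[
F(r)=-\frac{2}{\kappa}\log\cos(\sqrt{\kappa}\,r).
\]
This is read as $r^2$ if $\kappa=0$, and as $+\infty$ if $\kappa>0$ and $r\ge\pi/(2\sqrt\kappa)$. Let $d_p$ be the distance from $p$. By \cite[Theorem 1.2]{Lo}, a complete smooth K\"ahler manifold has holomorphic bisectional curvature $BK\ge K$ if and only if
\begin{equation}\label{disk}
F(d_p(0))\ge\frac2\pi\iint_\Sigma\log|z|\,dA+\frac1{2\pi}\int_{\partial\Sigma}F(d_p(\theta))\,d\theta
\end{equation}
for every point $p$ and every embedded holomorphic disk $\Sigma$ with center $0$. Lott showed that (\ref{disk}) persists on the noncollapsed Gromov-Hausdorff limits studied by Lee and Tam \cite{LT}, and he proposed it as a definition for nonsmooth spaces. One direction of his equivalence uses a fourth order Taylor expansion of $d_p^2$. The other uses the Hessian comparison of \cite{TY}; see also \cite{CN}. Neither tool is available on a limit space, where the metric tensor can be unbounded on every open set. We remove the smoothness assumption in both directions.

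Following \cite[Definition 5.1]{Lo}, a \emph{metric K\"ahler manifold} is a connected complex manifold $X$, of dimension $n$, with
\begin{itemize}
\item a closed positive current $\omega$, locally equal to $\frac{\sqrt{-1}}2\partial\dbar\varphi$ with $\varphi$ continuous, and
\item a metric $d$ inducing the topology, whose two dimensional Hausdorff measure $dA$ on each embedded holomorphic disk is the restriction of $\omega$.
\end{itemize}
Put $\vol=\omega^n/n!$. We call $X$ \emph{noncollapsed} if $d$ is a length metric, $\vol$ is absolutely continuous in charts, and each point has a neighborhood on which $\vol B(x,r)\ge cr^{2n}$ for all small $r$, with $c>0$. Lott's limit spaces are of this type; see Section \ref{last}. Write $\cL u(v)=\sum u_{i\bar j}v^i\overline{v^j}$ for the Levi form.

\begin{definition}
A closed positive $(1,1)$-current $\omega$ with continuous local potentials has $BK\ge K$ in the sense of currents if $g=\cL\varphi$ is locally integrable, $g^{-1}$ is locally bounded, and
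\begin{equation}\label{curv}
\cL\left(e^{-\kappa\varphi}|\xi|_g^2\right)(v)\ge\kappa e^{-\kappa\varphi}|\xi(v)|^2
\end{equation}
as distributions, for all local holomorphic $1$-forms $\xi$ and constant vectors $v$.
\end{definition}

For smooth $g$, a computation in normal coordinates shows that this is the usual condition. For $K=0$, (\ref{curv}) is Griffiths semipositivity in the sense of \cite{BP}. Let $d_\omega(x,y)$ be the supremum of $f(x)-f(y)$ over continuous $f\in W^{1,2}_{loc}$ with $|\nabla f|_g\le1$ almost everywhere.

\begin{theorem}\label{main}
Given a complete metric K\"ahler manifold $X$ and $K\in\R$, the following are equivalent.
\begin{enumerate}
\item $X$ is noncollapsed and (\ref{disk}) holds for all $p$ and $\Sigma$.
\item $X$ is noncollapsed and is covered by open sets $O$ such that (\ref{disk}) holds whenever $p\in O$ and $\Sigma\subset O$.
\item $\omega$ has $BK\ge K$ in the sense of currents, and $d=d_\omega$.
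\end{enumerate}
\end{theorem}

The implication $(2)\Rightarrow(1)$ is an analog of the Toponogov globalization theorem. Given Theorem \ref{main} and \cite[Theorem 1.4]{Lo}, it is natural to expect that these spaces are exactly the noncollapsed limits of smooth manifolds with $BK\ge K$. This is false.

\begin{theorem}\label{example}
For each $K<0$ there is a compact metric K\"ahler manifold, of complex dimension two, that satisfies the conditions of Theorem \ref{main} but is not biholomorphically isometric to a limit space of \cite[Theorem 1.4]{Lo} for any sequence with $BK\ge K'>5K$.
\end{theorem}

There are Riemannian results in the spirit of Theorem \ref{main}. Distributional sectional curvature bounds imply triangle comparison for $C^1$ metrics \cite{EKOV}, and a characterization of Alexandrov spaces among RCD spaces is announced in \cite{OA}. Distributional and synthetic Ricci bounds are compared in \cite{MR}, and for compact K\"ahler spaces in \cite{GSS}. The complex structure of K\"ahler limits with only a Ricci bound is studied in \cite{DL}. In our setting no continuity of $g$ is assumed, and no RCD condition or smooth approximation is given in advance.

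The paper is organized in the following way. Section \ref{facts} collects facts from pluripotential theory. In Section \ref{sec3} we prove $(2)\Rightarrow(3)$, by showing that
\begin{itemize}
\item holomorphic functions satisfy a Schwarz lemma, modeled on Liu's three circle theorem \cite{Liu};
\item the metric is infinitesimally Euclidean wherever its dual is nondegenerate;
\item (\ref{disk}) can be linearized at such points, and an excess decay argument of Campanato type then gives (\ref{curv}).
\end{itemize}
In Section \ref{sec4} we prove $(3)\Rightarrow(1)$, by obtaining $F(d_p)$ as the limit of a Hamilton-Jacobi flow that preserves plurisubharmonicity. Section \ref{last} contains the proof of Theorem \ref{example}, and an application to Lott's question of which singularities can occur.

\begin{remark}
The length condition cannot be dropped from (1): any closed complex submanifold of $\C^N$, with the chordal distance, satisfies (\ref{disk}) for $K=0$. We do not know whether the two conditions on $\vol$ can be dropped. Nor do we settle whether smoothing is possible when $K\ge0$, or with a loss in the constant.
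\end{remark}

\section{Some facts from pluripotential theory}\label{facts}

We abbreviate plurisubharmonic to psh. In a chart, $\B_r$ is the Euclidean ball about $0$, $I$ is the Euclidean metric and $\avg$ is a Euclidean average. Gradients refer to $g$, so $|\nabla f|=2|\partial f|_g$. Put
\[
E(s)=(e^{\kappa s}-1)/\kappa,\qquad \tau(r)=\tan(\sqrt\kappa\,r)/\sqrt\kappa,
\]
with $E(s)=s$ and $\tau(r)=r$ if $\kappa=0$. Then $F'=2\tau$, $E\circ F=\tau^2$ and $F(r)=r^2+\frac\kappa6r^4+O(\kappa^2r^6)$. By the Riesz formula, as in \cite[Proposition 5.4]{Lo}, (\ref{disk}) holds for all disks in an open set if and only if $\varphi-F(d_p)$ is psh there.

Let $\cD\subset W^{1,2}_{loc}$ consist of the functions that are locally differences of continuous psh functions. It is closed under composition with smooth functions. Let $\cL_{ac}u$ be the density of the absolutely continuous part of $\cL u$. Taking means over small ellipsoids shows that if $u\ge0$, then $\cL_{ac}u\ge0$ almost everywhere on $\{u=0\}$. For continuous psh $u$, put $\MA(u)=(\frac{\sqrt{-1}}2\partial\dbar u)^n/n!$. General references are \cite{De,GZ}.

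\begin{enumerate}
\item[(F1)] The absolutely continuous part of $\MA(u)$ has density $\det\cL_{ac}u$. One inequality follows from mollification and Fatou's lemma. The other follows from the mixed Monge-Amp\`ere inequality \cite{Di}, applied to $u$ and Hermitian quadratic forms.
\item[(F2)] If $u\le v$ are continuous and psh, then $\MA(u)\le\MA(v)$ on $\{u=v\}$.
\item[(F3)] Let $w\le0$ be continuous with compact support in a ball. Its largest psh minorant $P$ is continuous and vanishes on the boundary, and $\MA(P)$ is carried by $\{P=w\}$. Also $\int|P|^n\le C\int\MA(P)$ \cite{Bl}.
\end{enumerate}

Suppose that $g\ge cI$ and that $\vol$ is absolutely continuous. Then all powers of $\omega$ are absolutely continuous. By (F1) and polarization, they are the pointwise powers. For $u\in\cD$, define the measure $\Delta u=2\sqrt{-1}\partial\dbar u\wedge\omega^{n-1}/(n-1)!$. We identify functions with measures by means of $\vol$. The Chern-Levine-Nirenberg inequality shows that the mollifications of $u$ converge locally in the norm $(\int|\nabla\cdot|^2\dv)^{1/2}$. Hence for compactly supported $a\in\cD$,
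\begin{equation}\label{parts}
\int a\,\Delta u=-\int\langle\nabla a,\nabla u\rangle\dv .
\end{equation}

\section{From disk comparison to curvature}\label{sec3}

In this section $X$ satisfies condition (2) of Theorem \ref{main}. Completeness is not used. We work in a small chart, in which $\varphi-F(d_p)$ is psh for every $p$. Nearby points are joined by geodesics. For now, $g$ denotes $\cL_{ac}\varphi$.

\subsection{The eikonal equation}

\begin{lemma}\label{eik}
Up to a null set, the chart is a countable union of compact sets $\Lambda$ such that
\begin{equation}\label{md}
d(x,y)=g_x(y-x)^{1/2}+o(|y-x|)
\end{equation}
for almost all $x\in\Lambda$, as $y\to x$ in $\Lambda$. Any $1$-Lipschitz function $f$ lies in $W^{1,2}_{loc}$, with $df(v)^2\le g(v)$. For each $p$, we have $|\nabla d_p|=1$ $\vol$-almost everywhere.
\end{lemma}

\begin{proof}
Let $\oint$ denote the mean over $\theta$. Since $\varphi-F(d_x)$ is psh,
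\[
\oint F(d(x,x+re^{i\theta}v))\le\oint\varphi(x+re^{i\theta}v)-\varphi(x).
\]
After division by $r^2$, the right-hand side converges weakly to $\cL\varphi(v)$. Thus the identity map from the chart to $(X,d)$ has locally finite Korevaar-Schoen energy. By \cite[Sections 3 and 4]{LW}, it is Lipschitz on compact sets $\Lambda$ that cover almost all of the chart, and (\ref{md}) holds with some seminorm $s_x$ in place of $g_x^{1/2}$. Also $f\in W^{1,2}_{loc}$ and $|df(v)|\le s_x(v)$. Fatou's lemma gives $\oint s_x(e^{i\theta}v)^2\le g_x(v)$.

On the complex lines parallel to $v$, the restriction of $\omega$ is Hausdorff measure. The area formula \cite{Ki} and Fubini's theorem then give $g_x(v)=(\oint s_x(e^{i\theta}v)^{-2})^{-1}$ almost everywhere. By the equality case of the Cauchy-Schwarz inequality, $s_x^2=g_x$.

Call $x\in\Lambda$ \emph{good} if $g_x>0$, (\ref{md}) holds, $x$ is a Lebesgue point of $1_\Lambda$ and of $1_\Lambda\det g$, and
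\[
\vol(B(x,r)-\Lambda)=o(r^{2n}).
\]
The last condition holds at ${\mathcal H}^{2n}$-almost every point of $\Lambda$ \cite[2.10.19(4)]{Fe}. By (\ref{md}) and (F1), $\vol$-almost every point is good. In particular, good points are dense. If $x$ is good, then the lower volume bound implies that each point of $B(x,r)$ is within distance $o(r)$ of $\Lambda$. Applying this to a geodesic from $x$ to $p$, we find $y\in\Lambda$ with $d(x,y)=r+o(r)$ and $d_p(y)=d_p(x)-r+o(r)$. Hence $|\nabla d_p|\ge1$ at good points where $d_p|_\Lambda$ is differentiable.
\end{proof}

\subsection{A Schwarz lemma}

\begin{lemma}\label{schwarz}
Let $R$ be small and let $f$ be holomorphic near $\overline B(p,R)$, with $f(p)=0$ and $|f|\le1$ on $\overline B(p,R)$. Then $|f|\le\tau(d_p)/\tau(R)$ on this ball.
\end{lemma}

\begin{proof}
By continuity, we can assume that $p$ is good. Fix $a>1$. For small $\eta>0$, put $u=F(d_p)$, $\Phi(s)=\log(E(s)+\eta^2)$ and
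\[
w=\min\left(0,\ \Phi(u)-a\log|f|^2-\log\tau(R)^2\right)
\]
on $B(p,R)$. Extend $w$ by zero to a coordinate ball, and let $P$ be as in (F3). Either $P\equiv0$, or $\Gamma=\{P=w\}$ lies in the open set $\{w<0\}$. On the latter set $f\ne0$. Since $\Phi''\le0$, we can write $w=C\varphi-\psi$ there, with $\psi$ psh. By (F2), $\MA(P)\le\MA(P+\psi)\le C^n\vol$ on $\Gamma$. So $\MA(P)$ is absolutely continuous, and almost everywhere on $\Gamma$,
\[
0\le\cL_{ac}P(v)\le\Phi'(u)g(v)+\Phi''(u)|\partial u(v)|^2.
\]
By Lemma \ref{eik}, $|\partial u|_g^2=T$, where $T=\tau(d_p)^2$. Relative to $g$, the form on the right has $n-1$ eigenvalues equal to $(1+\kappa T)/(T+\eta^2)$, and one equal to $\eta^2(1+\kappa T)^2/(T+\eta^2)^2$. Therefore
\[
\int|w|^n\le C\int\MA(P)\le C\int_{\{w<0\}}\frac{\eta^2\dv}{(d_p^2+\eta^2)^{n+1}},
\]
with $C$ independent of $\eta$. Near $p$ we have $|f|\le Cd_p$ on $\Lambda$, so $\{w<0\}$ misses $\Lambda$ in a fixed neighborhood of $p$. Since $p$ is good, the last integral tends to zero with $\eta$. This shows that $|f|^a\le\tau(d_p)/\tau(R)$. Now let $a\to1$.
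\end{proof}

For a constant covector $\xi$, define
\[
H_x(\xi)^{1/2}=\lim_{r\to0}\ \tau(r)^{-1}\max_{y\in\overline B(x,r)}|\xi(y-x)|.
\]
By Lemma \ref{schwarz} the limit is an infimum. So $H^{1/2}$ is a seminorm in $\xi$, and is upper semicontinuous in $(x,\xi)$. As $d$ is a length metric, the coordinates are locally Lipschitz. Lemma \ref{eik} now gives $g\ge cI$. Thus $\cL\varphi=g$ is locally integrable and (\ref{parts}) is available. Almost every point is good, and at good points $H(\xi)=|\xi|_g^2$.

\subsection{Regular points}

Let $\rho\ge0$ be smooth and nonincreasing, with support in $[0,1]$ and with $\rho=1$ on $[0,\frac14]$. For $a\ge0$ in $\cD$, put $I_a(r)=r^{-2n}\int a\,\rho(d_p^2/r^2)\dv$. We have $\Delta d_p^2\le4n+C|\kappa|d_p^2$ and $|\nabla d_p|=1$. Testing the first relation against $a\rho(d_p^2/r^2)$ gives
\begin{equation}\label{mono}
rI_a'(r)\le C|\kappa|r^2I_a(r)+\frac12r^{-2n}\int\rho(d_p^2/r^2)\langle\nabla a,\nabla d_p^2\rangle\dv .
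\end{equation}
If $p$ is good, then $I_1(0+)$ has its Euclidean value. By continuity in $p$, we obtain the Bishop inequality
\begin{equation}\label{bishop}
\int\rho(d_p^2/r^2)\dv\le e^{C|\kappa|r^2}\int_{\C^n}\rho(|z|^2/r^2)\,dz
\end{equation}
for all $p$. If $\Delta a\le b$, with $b\ge0$ bounded, then another integration by parts in (\ref{mono}) gives
\begin{equation}\label{mean}
r^{-2n}\int_{B(p,r)}a\dv\le Ca(p)+C\int_0^{2r}s^{1-2n}\int_{B(p,s)}b\dv\,ds .
\end{equation}

Call $p$ \emph{regular} if $H_p^{1/2}$ is a norm. The next proof borrows the Busemann function argument of the Cheeger-Gromoll splitting theorem.

\begin{lemma}\label{reg}
If $p$ is regular, then $H_p$ is a Hermitian form. In linear coordinates with $p=0$ and $H_p=I$, as $r\to0$,
\[
\sup_{x,y\in\B_r}\big|d(x,y)-|x-y|\big|=o(r),\qquad \int_{\B_r}|g^{-1}-I|\dv=o(r^{2n}).
\]
\end{lemma}

\begin{proof}
Let $p=0$, $H_p(\xi)=1$ and $\ell=\re\xi$. By semicontinuity, the linear function $\xi$ is $(1+\delta)$-Lipschitz on $\overline B(p,R)$, where $\delta\to0$ with $R$. There is some $q\in\overline B(p,R)$ with $\ell(q)=R-o(R)$. Otherwise, along a sequence $R\to0$, the function $\xi/((1+\delta)R)$ would map the ball into a fixed domain $\{|\zeta|<1+o(1),\ \re\zeta<1-c\}$. Composing with the Riemann map of that domain, Lemma \ref{schwarz} would give $H_p(\xi)<1$.

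Put $a=(1+\delta)d_q+\ell-\ell(q)$. On $B(p,R/2)$ we have $a\ge0$ and $\Delta a\le C/R$, while $a(p)=o(R)$. Choose $R=R(r)\to0$ so that $r=o(R)$ and $a(p)=o(r)$. By (\ref{mean}), the mean of $a$ on $B(p,3r)$ is $o(r)$. Since $a$ is Lipschitz and $X$ is noncollapsed, $a=o(r)$ uniformly on $B(p,2r)$. Testing $\Delta a\le C/R$ against $\chi^2(\sup_{B(p,2r)}a-a)$, for a cutoff $\chi$, gives $\int_{B(p,r)}|\nabla a|^2\dv=o(r^{2n})$. Hence $|\xi|_g=|\nabla\ell|$ tends to $1$ in the mean on $B(p,r)$. This holds for every such $\xi$, so $H_p$ is Hermitian and $g^{-1}\to H_p$ in the mean.

Now let $H_p=I$. Given $x\in B(p,r)$, consider $a(y)=(1+\delta)d(x,y)^2-|y-x|^2$ on $B(p,10r)$. We can choose $\delta=o(1)$ so that $a\ge0$. Then $a(x)=0$ and $\Delta a\le o(1)+C|g^{-1}-I|$. The right-hand side is bounded and tends to zero in the mean. By (\ref{mean}), arguing as before, $a=o(r^2)$ on $B(p,r)$, uniformly in $x$. In particular $d(p,y)/|y|\to1$, and the lemma follows.
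\end{proof}

\subsection{Linearization}

For a Hermitian form $h_x$ depending on $x$, put
\[
\widetilde h(x,y)=\int_0^1h_{y+t(x-y)}(x-y)\,dt .
\]

\begin{lemma}\label{lin}
Let $(d_j,g_j)$ be rescalings of $X$, read in holomorphic charts on a fixed ball $\B$, with comparison constants $\kappa_j$. Suppose that $g_j\ge cI$ and that $d_j(x,y)\to|x-y|$ uniformly. Put $w_j=d_j^2-|x-y|^2$ and $k_j=I-g_j^{-1}$. Suppose that $\ep_j\to0$, $\kappa_j/\ep_j\to\lambda\in\R$ and
\[
\iint_{\B\times\B}|w_j|\,dx\,dy+\int_\B|k_j|\dv_j\le C\ep_j .
\]
Then $\int|k_j|^2\dv_j=o(\ep_j)$ on compact sets. For a subsequence, in $L^1_{loc}$,
\[
(g_j-I)/\ep_j\to h,\qquad k_j/\ep_j\to h,\qquad w_j/\ep_j\to\widetilde h .
\]
The $(1,1)$-form associated to $h$ is closed, and for every vector $e$ the function
\begin{equation}\label{hprime}
h'_z(e)=-h_z(e)-\lambda\left(|z|^2|e|^2+|\langle z,e\rangle|^2\right)
\end{equation}
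is psh in $z$.
\end{lemma}

\begin{proof}
We drop the index $j$ and put $\delta=\sup|w|$, which tends to zero. Since $g\ge cI$, the form $k$ is bounded, and
\begin{equation}\label{alg}
\begin{gathered}
|g-I|+|\det g-1|\le C|k|\det g,\\
|g-I-k|+|\det g-1-\tr k|\le C|k|^2\det g .
\end{gathered}
\end{equation}
Fix $y$, and differentiate in $x$. We have $\Delta w\le C(|k|+\ep)$. For a smooth cutoff $\chi\ge0$ the function $\Delta\chi$ is bounded, so
\[
\int\chi|\Delta w|=2\int\chi(\Delta w)_+-\int w\,\Delta\chi\le C\ep+C\int|w|\,dx .
\]
Since $\int\chi|\nabla w|^2\dv=-\int\chi w\,\Delta w+\frac12\int w^2\Delta\chi$, integration in $y$ gives
\begin{equation}\label{cacc}
\iint\chi\left(|\nabla w|^2+w^2\right)\dv(x)\,dy\le C\delta\ep .
\end{equation}
Put $\zeta=\partial_x|x-y|^2$. The eikonal equation $|\zeta+\partial w|_g^2=|\zeta|^2+w$ says that
\begin{equation}\label{keq}
k(\zeta)=2\re\langle\zeta,\partial w\rangle_g+|\partial w|_g^2-w .
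\end{equation}
As $|\partial w|_g$ is bounded, $|k(\zeta)|\le C|\nabla w|+|w|$. Squaring, integrating in $y$ and using (\ref{cacc}), we obtain $\int\chi|k|^2\dv\le C\delta\ep$.

Let $D=(x-y)\cdot\nabla_x$ be the Euclidean radial derivative. The first term on the right of (\ref{keq}) differs from $Dw$ by at most $C|k|(\det g)^{1/2}|\nabla w|$. By (\ref{alg}), (\ref{cacc}) and the Cauchy-Schwarz inequality,
\begin{equation}\label{transport}
(g-I)_x(x-y)=Dw-w+o(\ep)\quad\mbox{in }L^1_{loc}(\B\times\B).
\end{equation}
Next, $\cL_xd^2\le(1+C\ep)g$, and likewise in $y$. So the Euclidean Laplacian of $w/\ep$ on $\B\times\B$ is bounded above by a sequence that is bounded in $L^1$. It follows that a subsequence of $w/\ep$ converges in $W^{1,1}_{loc}$, say to $W$. By (\ref{transport}), $(g-I)/\ep$ converges in $L^1_{loc}$ to some $h$, which is closed, and $DW-W=h_x(x-y)$.

The function $\widetilde h$ solves the same equation. Thus $a(y,z)=(W-\widetilde h)(y+z,y)$ is positively homogeneous of degree one in $z$. Measuring the lengths of straight segments gives $d^2\le\widetilde g$ almost everywhere, so $a\le0$. Integrating (\ref{bishop}) against $\chi(y)$ and linearizing gives, for small $r$,
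\[
\iint\chi(y)\left(r^{-2}\rho'(|z|^2/r^2)\,(\widetilde h+a)+\rho(|z|^2/r^2)\tr h_{y+z}\right)dz\,dy\le Cr^{2n+2}.
\]
The terms involving $h$ are $O(r^{2n})$. The term involving $a$ is a nonnegative constant times $r^{2n-1}$. That constant must vanish, so $a=0$.

The inequality $\cL_xF(d)\le g$ now linearizes to
\[
\cL_x\left(\widetilde h+\tfrac\lambda6|x-y|^4\right)\le h_x .
\]
This is preserved by mollification, so we can assume that $h=\cL f$ with $f$ smooth. We finish with a Taylor expansion, as in \cite[Proposition 3.15]{Lo}. Take $y=0$. A term of $f$ of bidegree $(\alpha,\beta)$, with $\alpha,\beta\ge1$, appears in $\widetilde h(\cdot,0)$ multiplied by $\alpha\beta/(\alpha+\beta-1)$. Modulo pluriharmonic terms,
\[
f-\widetilde h-\tfrac\lambda6|x|^4=-\tfrac13f_{2,2}-\tfrac\lambda6|x|^4+O(|x|^5).
\]
Hence $-f_{2,2}-\frac\lambda2|x|^4$ is psh. Its Levi form at the point $v$, in the direction $e$, is $\cL(h'(e))(v)$ at the origin. The same argument applies at every point.
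\end{proof}

\subsection{The curvature inequality}

\begin{proposition}\label{touch}
Let $p$ be regular, let $\xi$ be a holomorphic $1$-form with $\xi_p\ne0$, and let $\eta>0$. On the regular points, put
\[
U=\log\left(e^{-\kappa\varphi}H(\xi)\right)+\eta\log\left(e^{-(n+1)\kappa\varphi}\det H\right).
\]
If $\psi$ is smooth, $\psi\ge U$ near $p$ and $\psi(p)=U(p)$, then $\cL\psi(v)\ge\kappa|\xi(v)|^2/H_p(\xi)$ at $p$.
\end{proposition}

\begin{proof}
Use the coordinates of Lemma \ref{reg}, and let $e$ be the unit vector dual to $\xi_p$. Let $\cO\subset\B_{1/2}$ be the unit ball of a Hermitian form. Put $\overline U(r)=\avg_{r\cO}U$. By Lemma \ref{reg}, $\overline U(r)\to U(p)$ as $r\to0$. For small $\theta>0$, to be chosen, put $M[S]=\avg_\cO S-\avg_{\theta\cO}S$. This is the integral of the Laplacian of $S$, for the Hermitian form defining $\cO$, against a bounded kernel that is positive inside $\cO$.

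Put $d_r(x,y)=d(rx,ry)/r$ and $g_r(z)=g(rz)$. Define the excess by
\[
\cE(r)=\inf_\Theta\left(\iint_{\B_1\times\B_1}\big|d_r^2-|\Theta(x)-\Theta(y)|^2\big|\,dx\,dy+\int_{\B_1}|g_r-\Theta^*I|_{g_r}\dv_r\right),
\]
where $\Theta$ ranges over holomorphic polynomial maps of degree at most three with $\Theta(0)=0$. By Lemma \ref{reg}, $\cE(r)\to0$.

\emph{Step 1.} For a holomorphic vector field $V$, put $h_V(v)=2\re\langle\partial_vV,v\rangle$. Consider closed forms $h$ on $\B_{3/4}$, with a fixed $L^1$ bound, for which (\ref{hprime}) is psh for some $|\lambda|\le|\kappa|$. We claim that there is a $V$ of degree at most three, with $V(0)=0$, such that
\begin{equation}\label{linest}
\avg_{\B_\theta}|h-h_V|\le C_1\theta^3+C_\theta\left(M[\tr h']+|\lambda|\right),
\end{equation}
where $C_1$ does not depend on $\theta$. By the compactness of psh functions in $L^1_{loc}$, it suffices to prove this, with $C_1/2$, when $M[\tr h']=\lambda=0$. In that case $\tr h'$ is psh and harmonic on $\cO$, so $h$ has pluriharmonic entries there. Being closed, $h$ equals $h_V$ on $\cO$ for some holomorphic $V$. The cubic Taylor polynomial of $V-V(0)$ proves the claim.

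\emph{Step 2.} Given $r_j\to0$, put $\ep_j=\cE(r_j)+r_j^2$. Choose $\Theta_j$ realizing $\cE(r_j)$ up to $r_j^2$. The $\Theta_j$ are bounded and their limits are unitary. After composing with unitary maps, we can assume that they converge to the identity. Passing to a subsequence, we apply Lemma \ref{lin} on $\B_{3/4}$ in the charts $\Theta_j$, with $\lambda=\kappa\lim r_j^2/\ep_j$. The $L^1$ norm of the limit $h$ is bounded independently of the sequence. Testing $\cE(\theta r_j)$ with the maps $z\mapsto\theta^{-1}(\Theta_j+\ep_jV)(\theta z)$ gives
\begin{equation}\label{dec}
\limsup\cE(\theta r_j)/\ep_j\le C_2\avg_{\B_\theta}|h-h_V|,\qquad C_2=C_2(n).
\end{equation}
Here we used (\ref{alg}), the estimate $\int|k_j|^2\dv_j=o(\ep_j)$, and the inequality $\iint_{\B\times\B}|\widetilde h|\le C\int_\B|h|$ on the unit ball.

Let $\Pi_j$ be the value of $\log|\xi(r_j\cdot)|^2+\eta\log\det g^{-1}$ computed with the flat metric $\Theta_j^*I$. It is psh. The same estimates give
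\[
U(r_jz)=\Pi_j-\ep_j\left(h(e)+\eta\tr h\right)-\kappa(1+(n+1)\eta)\varphi(r_jz)+o(\ep_j)
\]
in $L^1(\cO)$. Also $r_j^{-2}\cL(\varphi(r_j\cdot))\to I$ in $L^1(\cO)$. Using (\ref{hprime}) and $M[h'(e)]\ge0$, we find that
\begin{equation}\label{gain}
\liminf\frac{\overline U(r_j)-\overline U(\theta r_j)}{\ep_j}\ge\eta M[\tr h']+\lambda M\left[|\langle z,e\rangle|^2\right].
\end{equation}

\emph{Step 3.} Fix $\theta$ with $C_1C_2\theta<1/4$, and put $A=C_2C_\theta/\eta$. Every sequence $r_j\to0$ has a subsequence as in Step 2. So (\ref{linest})--(\ref{gain}) imply that for all small $r$,
\[
\cE(\theta r)\le\tfrac12\theta^2\cE(r)+A\left(\overline U(r)-\overline U(\theta r)\right)+Cr^2 .
\]
We sum over the radii $\theta^ir$. The middle terms telescope, and
\begin{equation}\label{upper}
\overline U(r)-U(p)\le r^2\avg_{z\in\cO}\cL\psi_p(z)+o(r^2).
\end{equation}
Hence $\Sigma(r)=\sum_{i\ge0}\cE(\theta^ir)$ is finite, and $\Sigma(\theta r)\le\frac12\theta^2\Sigma(r)+Cr^2$. It follows that $\cE(r_j)=O(r_j^2)$ for $r_j=\theta^jr_0$. Along this sequence, (\ref{gain}) gives
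\[
\overline U(r_j)-\overline U(r_{j+1})\ge r_j^2\left(\kappa(1-\theta^2)\avg_\cO|\langle z,e\rangle|^2-o(1)\right).
\]
Summing again and using (\ref{upper}), we obtain $\avg_\cO\cL\psi_p(z)\ge\kappa\avg_\cO|\langle z,e\rangle|^2$. We conclude by letting $\cO$ degenerate to a disk in the direction of $v$.
\end{proof}

\begin{proposition}\label{forward}
The current $\omega$ has $BK\ge K$ in the sense of currents.
\end{proposition}

\begin{proof}
Put $J=c\,e^{-(n+1)\kappa\varphi}\det H$ at regular points and $J=0$ elsewhere, with $c>0$ chosen so that $J\le1$. A limit of the forms $H_x$, as $x\to p$, is bounded above by $H_p$. So $J$ is upper semicontinuous. Put $V_\eta=e^{-\kappa\varphi}H(\xi)J^\eta$, and let $V$ be the upper semicontinuous regularization of $\sup_{\eta>0}V_\eta$. Almost everywhere, $V=e^{-\kappa\varphi}|\xi|_g^2$. The right-hand side of (\ref{curv}) is continuous, so it suffices to prove (\ref{curv}) for $V$ in the viscosity sense. Let a smooth $\psi$ touch $V$ strictly from above at $p$.

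Suppose that $V(p)>0$. As $\eta\to0$, the function $V_\eta/\psi$ has local maxima at regular points $p_\eta\to p$, with values tending to $1$. Since $V_\eta\le e^{-\kappa\varphi}H(\xi)\le\psi$ at these points, $e^{-\kappa\varphi}H(\xi)$ tends to $\psi(p)$ along them. Proposition \ref{touch}, applied to $\log\psi$ plus a constant, gives in the limit
\[
\cL\psi(v)\ge\psi\,\cL\log\psi(v)\ge\kappa e^{-\kappa\varphi}|\xi(v)|^2\quad\mbox{at }p.
\]

Suppose that $V(p)=0$. Then $\cL\psi\ge0$ at $p$, which suffices if $\xi_p=0$. If $\xi_p(v)\ne0$, then $g(v)\ge|\xi(v)|^2/|\xi|_g^2\ge c|z-p|^{-2}$ near $p$. This forces $\varphi(p)=-\infty$, which is impossible.
\end{proof}

The equality $d=d_\omega$ is proved at the end of the next subsection.

\section{From curvature to disk comparison}\label{sec4}

In this section $\omega$ is any current with $BK\ge K$ in the sense of currents. No assumption is made about Hausdorff measures.

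\subsection{First consequences of the curvature bound}

A superscript $\ep$ denotes mollification in a chart. Put $m=e^{-\kappa\varphi}$ and $A=mg^{-1}$. Then $A^\ep$ is a smooth Hermitian metric on the cotangent bundle. By Jensen's inequality, $(A^\ep)^{-1}\le Cg^\ep$, so $(A^\ep)^{-1}\to A^{-1}$ in $L^1_{loc}$. For holomorphic $\xi$, write
\[
\cL(A^\ep(\xi))(v)=R^\ep(v,\xi)+|\nabla_v\xi|^2,
\]
where $\nabla$ is the Chern connection and $R^\ep$ is the curvature term. Mollifying (\ref{curv}) gives
\begin{equation}\label{Reps}
R^\ep(v,\xi)\ge\kappa m^\ep|\xi(v)|^2\ge-Cg^\ep(v)A^\ep(\xi).
\end{equation}

\begin{lemma}\label{first}
(1) The function $-\log\det g-(n+1)\kappa\varphi$ is psh, and $A\le CA^\ep$.

(2) The measure $\vol$ is absolutely continuous. Equation (\ref{parts}) holds for all $u\in\cD$ and all compactly supported continuous $a\in W^{1,2}$ with $|\nabla a|$ bounded.
\end{lemma}

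\begin{proof}
(1). By (\ref{Reps}), $\log\det A^\ep+C\varphi^\ep$ is psh, and so is $\log A^\ep(\xi)+C\varphi^\ep$ for constant $\xi$. We can therefore pass to the limit in $L^1_{loc}$. The inequality $\cL\log\det A^\ep\ge\kappa m^\ep(A^\ep)^{-1}$ gives the first claim. The mean value inequality for the psh function $e^{C\varphi}A(\xi)$ gives the second.

(2). By (1) and the theorems of Siu and Skoda, $\det g\in L^{n+1}_{loc}$ off a proper analytic set, locally contained in $\{f=0\}$ with $f$ holomorphic and $|f|<1$. There $\varphi\in W^{2,n}_{loc}$, so $\vol$ is absolutely continuous. Neither $\vol$ nor $\Delta u$ charges $\{f=0\}$, which is pluripolar.

The Euclidean gradient of $a$ satisfies $|da|^2\le C\det g$. So (\ref{parts}) follows by mollification if $a$ is supported off $\{f=0\}$. In general, we multiply $a$ by the psh cutoffs $\chi_j=(1+j^{-1}\log|f|)_+$. They increase to $1$ off $\{f=0\}$. By Bedford-Taylor monotone convergence, $2|\nabla\chi_j|^2\le\Delta\chi_j^2\to0$ weakly.
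\end{proof}

\begin{proof}[Proof of $(2)\Rightarrow(3)$ in Theorem \ref{main}]
By Proposition \ref{forward}, it remains to identify $d$. Lemma \ref{eik} gives $d\le d_\omega$. Let $f$ be continuous with $|\nabla f|\le1$. By Lemma \ref{first}, (\ref{mono}) applies to $a=(f-f(p)-d_p-\eta)_+$, for $\eta>0$. Here $\langle\nabla a,\nabla d_p\rangle\le0$ and $I_a(r)=0$ for small $r$. Hence $a=0$ on a ball about $p$ whose radius is locally uniform in $p$ and independent of $\eta$. So $f$ is locally $1$-Lipschitz. As $d$ is a length metric, $d_\omega\le d$.
\end{proof}

\subsection{A plurisubharmonic Hamiltonian}

The next function is suggested by the K\"ahler cone construction in \cite[Section 6]{Lo}.

\begin{lemma}\label{Q}
For every local potential $\varphi$, the function $Q=e^{-\kappa\varphi}|\partial\varphi|_g^2+E(-\varphi)$ agrees almost everywhere with a psh function. In particular, $|\nabla\varphi|$ is locally bounded.
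\end{lemma}

\begin{proof}
As $Q$ is locally integrable and the coordinates are arbitrary, it suffices to show that $Q_{1\bar1}\ge0$. Put $\sigma=\partial\varphi$. Then $A(\dbar_1\sigma,\xi)=m\overline{\xi_1}$ for all $\xi$. Define $\beta_\ep$ by $A^\ep(\beta_\ep,\xi)=m^\ep\overline{\xi_1}$. We have $\beta_\ep\to\dbar_1\sigma$ in $L^1_{loc}$. Correcting $\sigma^\ep$ by a Cauchy transform in $z^1$, we obtain smooth forms $\sigma_\ep$ on a polydisk, with $\dbar_1\sigma_\ep=\beta_\ep$ and $\sigma_\ep\to\sigma$ in $L^1$.

Use the metric $A^\ep$, and put $N=|\sigma_\ep|^2$, $\gamma=|\beta_\ep|^2$ and $s=(\sigma_\ep)_1$. Then $|s|^2\le CN\gamma$ and $\gamma\le Cg^\ep_{1\bar1}$, while $\gamma\to mg_{1\bar1}$ in $L^1$. The definition of $\beta_\ep$ gives $\langle\nabla_1\beta_\ep,\xi\rangle=\partial_1m^\ep\,\overline{\xi_1}$. By the Bochner formula and (\ref{Reps}),
\begin{equation}\label{boch}
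N_{1\bar1}\ge|\nabla_1\sigma_\ep|^2+\gamma+\kappa m^\ep|s|^2+2\re(\partial_1m^\ep\,\overline s).
\end{equation}
Also $|\partial_1N|^2\le(1+N)(|\nabla_1\sigma_\ep|^2+N\gamma)$. Hence
\[
(\log(1+N))_{1\bar1}\ge-C\gamma-|\partial_1m^\ep|^2\ge-C\left((e^\varphi)^\ep\right)_{1\bar1}.
\]
Pass to a subsequence so that on almost every $z^1$-disk, $\sigma_\ep$ and $\gamma$ converge in $L^1$ and $\partial_1m^\ep$ converges in $L^2$. On such a disk, $\log(1+N)+C(e^\varphi)^\ep$ is subharmonic and bounded in $L^1$. So $N$ is locally uniformly bounded. Then $|s|^2\le C\gamma$, and $s\to\varphi_1$ in $L^2_{loc}$. The limit of (\ref{boch}) gives
\[
\left(m|\partial\varphi|_g^2\right)_{1\bar1}\ge mg_{1\bar1}-\kappa m|\varphi_1|^2=-E(-\varphi)_{1\bar1}.
\]
The lemma follows from Fubini's theorem.
\end{proof}

Define
\begin{equation}\label{ham}
\begin{aligned}
\cG(x,s,\xi)&=e^{\kappa(s-\varphi)}|\partial\varphi-\xi|_g^2+E(s-\varphi)\\
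&=e^{\kappa s}\left(A(\xi)-2\re\xi(b)+c\right)+E(s).
\end{aligned}
\end{equation}
The coefficients $A$, $b$ and $c=Q$ are locally bounded. Applying Lemma \ref{Q} to the potential $\varphi-h$ shows that
\begin{equation}\label{P}
\cG(x,h(x),\partial h(x))\mbox{ is psh whenever $h$ is pluriharmonic.}
\end{equation}

\subsection{A Hamilton-Jacobi flow}

From now on, assume that $X$ is connected and that $d=d_\omega$ is a complete metric inducing the topology. Then $|\nabla d_p|\le1$. If $r+r'>d(x,y)$, the balls $B(x,r)$ and $B(y,r')$ must meet, as otherwise $(r-d_x)_+-(r'-d_y)_+$ would contradict the definition of $d_\omega$. So $d$ is a length metric, and closed balls are compact.

We relate three unknowns by $Y=-E(-u)$ and $\Psi=\varphi-u$. The equation $\Psi_t=\cG(x,\Psi,\partial\Psi)$ is equivalent to
\begin{equation}\label{HJ}
Y_t+|\partial Y|_g^2=Y-\kappa Y^2 .
\end{equation}
A \emph{subsolution} is a function that is continuous for $t\ge0$, is locally Lipschitz in $t$ with $|\nabla Y|$ locally bounded for $t>0$, and satisfies (\ref{HJ}) with ``$\le$'' almost everywhere. It is a \emph{solution} if equality holds, $\kappa Y<1$, $|\nabla Y|\le C/\sqrt t$ locally, and each $\Psi(t)$ is psh. The following lemma adapts the uniqueness argument for semisuperharmonic solutions in \cite{Li}.

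\begin{lemma}\label{comp}
Let $Y$ be a solution and $Y'$ a subsolution near $\overline B(x_0,R)$, with $Y'\le Y$ at time zero. Suppose that $|\nabla Y(t)|\le\ell(t)$, with $\ell$ integrable. Then $Y'\le Y$ wherever $d_{x_0}+\int_0^t\ell<R$.
\end{lemma}

\begin{proof}
By convexity, $w=Y'-Y$ satisfies $w_t+\frac12\langle\nabla Y,\nabla w\rangle\le C|w|$. For $\delta>0$, put
\[
a=(e^{-Ct}w-\delta)_+\left(R-d_{x_0}-\int_0^t\ell\right)_+ .
\]
Then $a_t+\frac12\langle\nabla Y,\nabla a\rangle\le0$. Since $\Delta u\le4n$, we have $\Delta Y\le C/t$. By Lemma \ref{first},
\[
\frac d{dt}\int a\dv\le\frac12\int a\,\Delta Y\le\frac Ct\int a\dv .
\]
As $a$ vanishes for small $t$, it vanishes identically.
\end{proof}

\begin{lemma}\label{exist}
If $\Psi_0$ is continuous and psh near $x_0$, then there is a solution with this initial value on a neighborhood of $x_0$, for a short time.
\end{lemma}

\begin{proof}
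Mollify $\Psi_0$ and the coefficients $A$, $b$, $c$. This preserves (\ref{P}) for polynomial $h$. Extend the data to $\C^n$ by composing with a smooth map into a small closed ball, equal to the identity near $x_0$. For the moment we drop the index $\ep$. Uniformly in $\ep$, we have $0<A\le C$ and $|c|\le C$. Also $A^{-1}(b)\le C$, since $A(\xi)-2\re\xi(b)+c$ is bounded below. The Lagrangian is
\[
L(x,s,v)=\sup_\xi\left(-2\re\xi(v)-\cG\right)=e^{-\kappa s}A^{-1}(v-e^{\kappa s}b)-e^{\kappa s}c-E(s).
\]
Let $\Psi(x,t)$ be the supremum of $s(t)$ over curves $\gamma$ with $\gamma(t)=x$, where
\begin{equation}\label{herg}
\dot s=-L(\gamma,s,\dot\gamma),\qquad s(0)=\Psi_0(\gamma(0)).
\end{equation}
We use Herglotz' variational principle \cite{CCJWY}. For a smooth Lagrangian that is strictly convex and superlinear in $v$, with $L_s$ bounded, it says the following. Maximizers exist, are smooth, and lift to characteristics $(\gamma,s,\xi)$ that start on the $1$-jet of $\Psi_0$. The function $\Psi$ is a locally Lipschitz viscosity solution. To fit our $L$ into this framework, use the variable $E(s)$, in which the part quadratic in $v$ is independent of $s$, and cut off the other terms for large $|s|$ and $|v|$. The estimates below show that for fixed $\ep$, sufficiently remote cutoffs are never reached.

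\emph{Estimates.} Along a maximizer, put $q=e^{-\kappa s}A^{-1}(\dot\gamma)$. Comparison with constant curves bounds $s$ from below, and (\ref{herg}) bounds it from above, for $t\le t_0$. Here $t_0$ and the following constants are independent of $\ep$. We have
\[
\dot s\le-\tfrac12q+C,\qquad|\dot\gamma|^2\le Cq,\qquad\cG=q+O(1),\qquad\tfrac d{dt}\cG=\cG_s\cG=(1+\kappa\cG)\cG .
\]
So $\int q\le C$. Hence $\gamma$ moves a Euclidean distance at most $C\sqrt t$, and $\cG$ changes by a bounded factor along it. It follows that $|\cG|\le C/t$ at the endpoint. Thus near $x_0$, for small $t$, maximizers stay in the region where the extension plays no role. Moreover $\Psi(t)\to\Psi_0$ uniformly in $\ep$, and
\begin{equation}\label{regul}
|\Psi_t|+A(\partial\Psi)\le C/t .
\end{equation}

\emph{Plurisubharmonicity.} Vary a maximizer by $\gamma+\zeta V$, where $\zeta\in\C$ and $V$ has a prescribed nonzero value at the endpoint. Let $s(\zeta,\cdot)$ solve (\ref{herg}). All derivatives below are taken at $\zeta=0$. The characteristic equations give $s_\zeta=\xi(V)$ at every time.

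Fix a time, and let $h$ be the real affine function with $1$-jet $(s,\xi)$ at $\gamma$. Subtracting $h(\gamma+\zeta V)$ from $s$ does not change $s_{\zeta\bar\zeta}$. It replaces $\cG$ by $\cG(x,s+h,\xi+\partial h)$, which has the form (\ref{ham}) with new coefficients $A',b',c'$, and still satisfies (\ref{P}). At the chosen time we then have $s=s_\zeta=0$ and $\dot\gamma=b'$. Differentiating (\ref{herg}) gives
\[
\dot s_{\zeta\bar\zeta}=(1+\kappa c')s_{\zeta\bar\zeta}+\cL c'(V)-A'^{-1}(\dbar_Vb')-A'^{-1}(\dot V-\partial_Vb').
\]
Apply (\ref{P}) to pluriharmonic quadratics whose $1$-jet vanishes at $\gamma$. This gives
\[
\cL c'(V)+A'(\alpha)-2\re\alpha(\dbar_Vb')\ge0
\]
for every covector $\alpha$, so $\cL c'(V)\ge A'^{-1}(\dbar_Vb')$. We choose $V$ to solve the linear equation $\dot V=\partial_Vb'$, whose coefficients depend smoothly on time. Then $\dot s_{\zeta\bar\zeta}\ge(1+\kappa c')s_{\zeta\bar\zeta}$. As $\Psi_0$ is psh, $s_{\zeta\bar\zeta}\ge0$ at the endpoint. Hence on every complex line, $\Psi(t)$ is touched from below at each point by a smooth function whose Laplacian is nonnegative there. So $\Psi(t)$ is psh.

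\emph{The limit.} By (\ref{regul}) and Lemma \ref{first}(1), the solutions $\Psi_\ep$ satisfy $|\nabla\Psi_\ep|\le C/\sqrt t$ with respect to $g$. A subsequence therefore converges locally uniformly. Since the functions are psh, their gradients converge in $L^1_{loc}$ at each time. The mollified coefficients converge almost everywhere, so the limit solves the equation almost everywhere. Lemma \ref{Q} supplies the bound on $|\nabla Y|$.
\end{proof}

\subsection{The comparison inequality}

\begin{proposition}\label{converse}
Suppose that $\omega$ has $BK\ge K$ in the sense of currents, and that $d_\omega$ is a complete metric inducing the topology. Then $\varphi-F(d_p)$ is psh for every $p$ and every local potential, and $X$ is noncollapsed.
\end{proposition}

\begin{proof}
Call a continuous function $Y\ge0$ on $X$ \emph{admissible} if it is constant outside a compact set, $\kappa Y<1$, $|\partial Y|_g^2\le Y-\kappa Y^2$, and the associated $\Psi$ is psh. Solutions of $\dot y=y-\kappa y^2$ give spatially constant solutions of (\ref{HJ}). By Lemmas \ref{comp} and \ref{exist}, finitely many local solutions and a spatially constant one glue to give a short-time solution on $X$, for any admissible initial value.

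The initial value is a stationary subsolution. By Lemma \ref{comp}, the solution lies above it, and hence is nondecreasing in $t$. Consequently $|\partial Y|_g^2\le Y-\kappa Y^2$ at all times. Comparison with spatially constant solutions shows that $Y(t)$ remains admissible. It also shows that $Y$ is bounded by the solution $y$ starting at $\sup Y(0)$. By monotonicity and the gradient bound, the flow can be continued for as long as $y$ exists.

Put $S(r)=-E(-F(r))=\sin^2(\sqrt\kappa\,r)/\kappa$, so that $(S')^2/4=S-\kappa S^2$. Fix $R>0$, with $R<\pi/(2\sqrt\kappa)$ if $\kappa>0$. Let $f\ge0$ be smooth, vanishing only at $p$, equal to $|z-p|^2$ near $p$ and equal to $1$ outside a compact set. Since $g\ge cI$ locally, a small multiple of $f$ is admissible. Start the flow there. Run it for a fixed time, shorter than the lifetime of the solution $y$ with $y(0)=S(R)$. Then replace $Y$ by the admissible function $\min(Y,S(R))$, and repeat.

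Since $Y_t\le CY$, we always have $Y(p,t)=0$. The gradient bound and the definition of $d_\omega$ give $Y\le S(d_p)$ on $B(p,R)$. For a lower bound, take $\delta>0$ and put
\[
Z=S\left(\min((d_p-\delta)_+,R)\right).
\]
If $\dot a=a-a^2$, then $a(t)Z$ is a subsolution. For small $a(0)>0$ it starts below $Y$. It is at most $S(R)$, so it stays below $Y$ through the truncations, and $a(t)\to1$. As $\delta$ is arbitrary, the truncated functions increase to $S(\min(d_p,R))$.

It follows that $\varphi-F(\min(d_p,R))$ is psh. Letting $R$ increase, $\varphi-F(d_p)$ is a decreasing limit of psh functions. It is finite near $p$ and $X$ is connected, so it is psh.

On $B(p,R)$ the truncations have no effect. There $Y_t\ge0$ is integrable in time, so $Y_t\to0$ in $L^1_{loc}$ along a sequence of times tending to infinity. The gradients of the psh functions $\Psi(t)$ converge in $L^1_{loc}$. Passing to the limit in (\ref{HJ}) gives $|\nabla d_p|=1$ almost everywhere on $B(p,R)$. We can now derive (\ref{mono}) as before. With $a=1$, it gives $\vol B(p,r)\ge cr^{2n}$, locally uniformly in $p$. We have already seen that $d$ is a length metric and that $\vol$ is absolutely continuous.
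\end{proof}

Proposition \ref{converse} gives $(3)\Rightarrow(1)$, and $(1)\Rightarrow(2)$ is immediate. This proves Theorem \ref{main}.

\section{Limit spaces and singular spaces}\label{last}

\subsection{Noncollapsed limits}

Let $X_\infty$ be the limit of a noncollapsing sequence $(M_i,\omega_i)$ with $BK\ge K'$. By \cite[Proposition 4.1]{Lo}, it is a metric K\"ahler manifold. We recall three facts from the proof given there.
\begin{itemize}
\item Local K\"ahler-Ricci flows $\omega_i(t)$ and the complex structures converge smoothly for $t>0$, giving a flow $\omega_\infty(t)$ with Ricci curvature locally bounded below.
\item The potentials of $\omega_\infty(t)$ converge uniformly to those of $\omega_\infty$ as $t\to0$.
\item The potentials of $\omega_i$ converge uniformly to those of $\omega_\infty$, in converging holomorphic charts.
\end{itemize}
By the first two, $\omega_\infty^n$ is locally the increasing limit of $e^{-Ct}\omega_\infty(t)^n$, so it is absolutely continuous. By the third, it inherits the Bishop-Gromov lower bounds from the $M_i$. Hence $X_\infty$ is noncollapsed, and Theorem \ref{main} applies to it.

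\begin{lemma}\label{area}
Suppose that $K'<0$ and that $X_\infty$ is a compact complex surface. Then every smooth rational curve $C\subset X_\infty$ with $C\cdot C=-1$ has area at least $2\pi/|K'|$.
\end{lemma}

\begin{proof}
For large $i$, we identify $M_i$ with $X_\infty$, so that the complex structures converge smoothly. Since $[\omega_i(t)]-[\omega_i]$ is a fixed multiple of $tc_1$, we have $[\omega_i]\to[\omega_\infty]$. The normal bundle of $C$ has no first cohomology, so $C$ persists as a smooth curve $C_i\subset M_i$ in the same homology class \cite{Ko}. The normal bundle of $C_i$ is a quotient of $TM_i$, and curvature increases in quotients. Hence
\[
-1=C_i\cdot C_i\ge\frac{K'}{2\pi}\int_{C_i}\omega_i .
\]
The lemma follows on letting $i\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $X$ be the blowup of $\C P^2$ at four points in general position, and let $D$ be the union of its ten $(-1)$-curves. Hirzebruch \cite{Hi} constructed a Galois cover of $X$, branched to order five along $D$, that is a smooth compact ball quotient. Give it the invariant metric of constant holomorphic sectional curvature $2K$. By \cite[Proposition 5.5]{Lo}, the quotient $X$ is a metric K\"ahler manifold satisfying (\ref{disk}). Being a finite quotient of a smooth manifold, it is noncollapsed.

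The Einstein equation gives $\frac{3|K|}{2\pi}[\omega]=c_1(K_X+\frac45D)$. A component $C$ of $D$ meets three others, so $D\cdot C=2$, while $K_X\cdot C=-1$. Hence $C$ has area $2\pi/(5|K|)$. If $K'>5K$, then after decreasing $K'$ we can assume that $5K<K'<0$. Lemma \ref{area} shows that $X$ is not a limit space for a sequence with $BK\ge K'$.
\end{proof}

\subsection{Singularities}

Lott asks in \cite[Remark 5.6]{Lo} whether singularities other than quotient singularities can occur. For noncollapsed normal surfaces, they cannot.

\begin{corollary}
Let $X$ be a normal metric K\"ahler space with ``$BK\ge K$'' in the sense of \cite[Definition 5.2]{Lo}. Suppose that its metric is a length metric, and that the two conditions on $\vol$ in the definition of noncollapsing hold on $X_{reg}$. Then the ${\mathbb Q}$-Gorenstein singularities of $X$ are log terminal. If $n=2$, then all singularities of $X$ are quotient singularities.
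\end{corollary}

\begin{proof}
Section \ref{sec3} is local, so Proposition \ref{forward} applies on $X_{reg}$. Let $s$ be a holomorphic section of $K_X^{\otimes k}$ on the regular part of a neighborhood of a singular point. By Lemma \ref{first}(1), $\log|s|_g^2-k(n+1)\kappa\varphi$ is psh. Since $X$ is normal, it is bounded above near the singular point \cite{GR}. The Chern-Levine-Nirenberg inequality shows that $\vol$ is finite there. Hence
\[
\int|s\wedge\overline s|^{1/k}\le C\int|s|_g^{2/k}\dv<\infty .
\]
For a local generator $s$, this is the log terminal condition. When $n=2$, the finiteness for all $s$ and $k$ says that Watanabe's plurigenera $\delta_k$ all vanish. This characterizes quotient singularities \cite{Wa}.
\end{proof}

\end{document}
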